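\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator{\spl}{split}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\price}{\mathtt{price}}
\DeclareMathOperator{\cost}{\mathtt{cost}}
\DeclareMathOperator{\buy}{\mathtt{buy}}

\title{Automated Market Makers for Combinatorial Securities:\\ Matching Bounds from the Dual Shatter Function}
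\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the time needed to run the logarithmic market scoring rule (LMSR) on any given set system. Let $n$ be the number of outcomes, let $\pi^*$ be the dual shatter function, and put $\kappa=\max_m\pi^*(m)/m$. We prove unconditionally that every exact real-RAM market maker needs amortized time $\Omega(\kappa)$ per operation, whatever its space and preprocessing. We then give a market maker with expected time $O(\kappa\log\kappa\log(2n/\kappa))$, which becomes $O(\kappa\log n)$ when the VC dimension is bounded. In that case both ends of the gap are attained, by set systems whose dual shatter functions agree up to constants.

For dual shattering dimension $d>1$ we obtain deterministic worst-case time $O(n^{1-1/d})$. This is optimal, and ordinary partition trees cannot achieve it. We also find the exact order of the running time for boxes, halfspaces, pairing securities and $1$-junta securities. The last two results correct lower bounds stated by Hossain, Wang, and Yu. Finally, we show that exact basket swaps in a geometric mean market maker require time linear in the size of the basket.
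\end{abstract}

\section{Introduction}
A combinatorial prediction market sells securities on the events of a set system $(\X,\F)$. A trader may bet that two stock prices will both land in given ranges, or that one candidate will finish ahead of another. Few such securities attract a natural counterparty, so prices are quoted by an \emph{automated market maker} (AMM), usually Hanson's LMSR~\cite{Han}. A direct implementation touches all $n=|\X|$ outcomes on every trade. A designer who is choosing which securities to offer needs to know how much faster the market can be run.

Hossain, Wang, and Yu~\cite{HWY} recast this question as one about range queries and multiplicative range updates, and attacked it with partition trees. They obtained time $O(n^{1-1/d})$ for boxes and halfspaces in $\R^d$, and $O(n^{1-1/d}\log n)$ for dual shattering dimension $d>1$. Their lower bounds are far from these. For boxes in the plane, their reduction from matrix multiplication gives the exponent $(\omega-2)/2$, which may be zero. They also proposed bounded VC dimension as the dividing line for sublinear time.

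\emph{We give upper and lower bounds that agree up to logarithmic factors on every individual set system, and up to constant factors on the standard examples.}

\subsection{Our contribution}
Let $\pi^*(m)$ be the largest number of classes into which $m$ securities divide the outcomes, and let $\kappa=\max_m\pi^*(m)/m$. Table~\ref{tab} summarizes the results.

\paragraph{Prediction markets using LMSR.}
\begin{enumerate}
\item Every LMSR market needs time $\Omega(\kappa)$ per operation (Theorem~\ref{thm:main}(a)). The bound uses no complexity conjecture. It allows amortization, randomization, unlimited memory, rounding and indirect addressing.
\item A variant of partition trees that uses subtraction comes within $O(\log^2n)$ of this bound on every set system, and within $O(\log n)$ when the VC dimension is bounded (Theorem~\ref{thm:main}(b)). For dual shattering dimension $d>1$ it removes the logarithm from the previous bound (Theorem~\ref{thm:main}(c)).
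\item One might hope that the answer is always $\Theta(\kappa)$. We disprove this. On a grid, slices and boxes have the same dual shatter function up to constants, but slices attain our lower bound and boxes attain our upper bound (Theorem~\ref{thm:grid}).
\item Pairing securities on $K$ candidates take time $\Theta((K-2)!)$, and $1$-junta securities on $K$ bits take time $\Theta(2^K/K)$ (Proposition~\ref{prop:pair}). Both families have unbounded VC dimension and sublinear time, contrary to \cite[Corollary 3.12]{HWY}.
\end{enumerate}

\begin{table}[t]
\centering\small
\caption{Time per LMSR operation. In rows three and four, the lower bound is for the hardest instance of the class. The dimension $d$ is a constant.}\label{tab}
\begin{tabular}{lll}
\toprule
Set system & Previously \cite{HWY} & This paper\\
\midrule
Arbitrary & $O(n)$ & $\Omega(\kappa)$ and $O(\kappa\log\kappa\log(2n/\kappa))$\\
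Bounded VC dimension & $O(n^{1-\epsilon})$ & $\Omega(\kappa)$ and $O(\kappa\log n)$, both attained\\
Dual shattering dimension $d>1$ & $O(n^{1-1/d}\log n)$ & $\Theta(n^{1-1/d})$\\
Boxes or halfspaces in $\R^d$, $d\ge2$ & $O(n^{1-1/d})$ & $\Theta(n^{1-1/d})$\\
Boxes on a grid with sides $n_1\le\dots\le n_d$ & $O(n^{1-1/d})$, $d\ge 2$ & $\Theta(n_1\cdots n_{d-1}\log(2n_d/n_{d-1}))$\\
Pairing & claimed no $o(K!)$ & $\Theta((K-2)!)$\\
$1$-junta & claimed no $o(2^K)$ & $\Theta(2^K/K)$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Other market makers.}
The algorithms carry over to the quadratic scoring rule. The lower bound method shows that no sublinear exact algorithm exists for the geometric mean market maker of decentralized finance, a case left open in \cite[Section 5]{HWY}.

\paragraph{Scope.}
Our lower bounds concern exact answers over the reals. They say nothing about approximate prices computed with $O(\log n)$-bit words. As in~\cite{HWY}, our upper bounds count operations on weights and do not charge for locating a range in the tree. Section~\ref{sec:model} makes both conventions precise.

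\subsection{Related work}
\paragraph{Combinatorial prediction markets.}
Chen et al.~\cite{CFLPW} proved \#P-hardness of LMSR pricing for permutation and Boolean securities, and Dud\'ik et al.~\cite{DWPR} gave logarithmic time for intervals. The closest work is~\cite{HWY}. Csik\'os and Mustafa~\cite{CM} recently reduced its preprocessing time while keeping $\tilde O(n^{1-1/d})$ time per operation. Papireddygari et al.~\cite{PWWP} study the constant log utility market maker, for which they prove a linear lower bound when the algorithm has only query access to the state.

\paragraph{Range queries and range updates.}
Low-crossing paths and the reweighting method are due to Welzl~\cite{Wel} and to Chazelle and Welzl~\cite{CW}. Lemma~\ref{lem:split} is the exchangeability argument from Haussler's packing lemma~\cite{Hau}. Refining a partition by sampled ranges also appears in~\cite{CM}. Describing a set by labels inherited from the nearest marked ancestor resembles the signed tree models of~\cite{BDSZ}. The sum $\Sigma$ in our upper bound is also the cost of an offline divide-and-conquer method that merges indistinguishable points. We recall that method, with a semigroup lower bound, from work of Cai and Li in the competitive programming literature; it needs all ranges in advance. Conditional lower bounds for other range update problems appear in~\cite{LR,LT}.

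\paragraph{Algebraic lower bounds.}
Counting degrees of freedom in polynomial evaluation goes back to Motzkin~\cite{Mot}, and bounding communication by ranks of derivatives to Abelson~\cite{Abe}. Reif and Tate~\cite{RT} and Frandsen, Hansen, and Miltersen~\cite{FHM} proved polynomial lower bounds for dynamic algebraic problems such as matrix-vector multiplication. Theorem~\ref{thm:main}(a) belongs to this tradition. Theorem~\ref{thm:grid} uses the bit-reversal sequence and the tree over time of P\u{a}tra\c{s}cu and Demaine~\cite{PD}, with a weighted rank inequality in place of their entropy bound.

\section{Preliminaries}
\subsection{AMMs for prediction markets}
Members of $\F$ are called \emph{ranges}. We assume that some range differs from both $\emptyset$ and $\X$. Fix a liquidity parameter $b>0$. A state $w\in\R^\X$ has weights $W(x)=e^{w_x/b}$ and potential $C(w)=b\ln W(\X)$, where $W(A)=\sum_{x\in A}W(x)$. We write $W|_A$ for the vector that agrees with $W$ on $A$ and vanishes elsewhere.

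\begin{definition}[\cite{HWY}]
An \emph{LMSR market} preprocesses an initial state and then serves the following operations online, for $E\in\F$ and $s\in\R$:
\begin{itemize}
\item $\price(E)$ returns $W(E)/W(\X)$;
\item $\cost(E,s)$ returns $C(w+s\one_E)-C(w)=b\ln\bigl(1+(e^{s/b}-1)\price(E)\bigr)$;
\item $\buy(E,s)$ replaces $w$ by $w+s\one_E$, which multiplies the weights in $E$ by $e^{s/b}$.
\end{itemize}
\end{definition}

\subsection{Examples of combinatorial securities}
For $\X\subset\R^d$ we consider axis-parallel \emph{boxes} and \emph{halfspaces}. On a grid we also consider the \emph{slices} $\{x:x_a=v\}$. For \emph{pairing} securities, the outcomes are the rankings of $K$ candidates and the ranges are the events that $i$ precedes $j$. For \emph{$1$-junta} securities, $\X=\{0,1\}^K$ and the ranges are the sets $\{x:x_i=1\}$.

\subsection{Complexity of set systems}
The \emph{classes} of a list of ranges are the nonempty cells of its Venn diagram. The \emph{dual shatter function} $\pi^*(m)$ is the largest number of classes of a list of $m$ ranges, with repetitions allowed. \emph{Dual shattering dimension $d$} means that $\pi^*(m)\le cm^d$ for all $m\ge1$ and a constant $c$. The \emph{dual VC dimension} $D$ is the largest $m$ with $\pi^*(m)=2^m$. Logarithms written $\log$ are binary. Define
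\[
\kappa=\max_{m\ge1}\frac{\pi^*(m)}m,\qquad \Sigma=\sum_{j\ge0}\frac{\pi^*(2^j)}{2^j}.
\]
The $j$th term of $\Sigma$ is at most $\min(\kappa,n/2^j)$. Together with the definitions and the monotonicity of $\pi^*$, this gives
\begin{equation}\label{eq:basic}
2\le\kappa\le2\Sigma,\qquad \Sigma\le\kappa\bigl(3+\log(n/\kappa)\bigr),\qquad 2^D\le D\kappa .
\end{equation}
In particular $D=O(\log\kappa)$. We use two standard facts.
\begin{itemize}
\item[(F1)] Each of the primal and dual VC dimensions is less than $2^{k+1}$, where $k$ is the other~\cite{Ass}. With Sauer's lemma~\cite{Sau}, this gives $\log|\F|\le2^{D+1}\log(n+1)$.
\item[(F2)] If $H\subseteq\{0,1\}^m$ has VC dimension at most $D$, then at most $D|H|$ pairs of its elements are at Hamming distance one~\cite{HLW}.
\end{itemize}

\subsection{Model of computation}\label{sec:model}
Our algorithms run on a real RAM with $\exp$ and $\ln$. They look up the nodes to visit for each range in a read-only table that does not depend on the weights. Its size is $|\F|$ times the running time. \emph{Linear space} means that $O(n)$ real numbers are stored, and does not count this table.

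Our lower bounds hold in a more generous model. A \emph{trade} is $\cost(E,s)$ followed by $\buy(E,s)$. Once the ranges of $r$ trades are fixed, the input is $z=(w,s_1,\dots,s_r)$, where $w$ is the initial state. Fix a countable family of \emph{gates}, each a $C^1$ real function on an open subset of some $\R^k$, $k\ge0$.

\begin{definition}
A \emph{circuit} is a finite list of values, divided into phases $0,1,\dots,r$. Phase $0$, the preprocessing, begins with the coordinates of $w$. Phase $t\ge1$ begins with $s_t$ and ends with the answer to trade $t$. Apart from the inputs, every value is a gate applied to earlier values. Trade $t$ \emph{probes} a value if that value belongs to an earlier phase and is an argument of a gate in phase $t$. The circuit is \emph{correct at $z$} if it is defined at $z$ and all its answers are the true costs.
\end{definition}

Every run of a real-RAM program leaves a circuit as its trace. Comparisons, rounding, addressing and coin flips only decide which circuit appears; an integer obtained by rounding, for instance, is a constant gate. The number of probes is at most a constant times the running time after preprocessing. We let the circuit depend on $z$ in an arbitrary way and charge only for probes.

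\section{Algorithmic and hardness results for LMSR}\label{sec:lmsr}
\begin{theorem}\label{thm:main}
Let $(\X,\F)$ be any set system with $n$ outcomes.
\begin{enumerate}
\item[(a)] Every LMSR market needs amortized time $\Omega(\kappa)$ per operation, regardless of space and preprocessing. This also holds in expectation for randomized algorithms that answer the whole sequence correctly with probability at least $2/3$.
\item[(b)] There is a linear-space LMSR market that is always correct and takes expected time $O(D\Sigma)=O(\kappa\log\kappa\log(2n/\kappa))$ per operation.
\item[(c)] There is a deterministic linear-space LMSR market with worst-case time $O(D\kappa\log^2n)$. If $\pi^*(m)\le cm^d$ for constants $c$ and $d>1$, there is one with worst-case time $O(n^{1-1/d})$.
\end{enumerate}
\end{theorem}

Thus a family of markets admits polylogarithmic time exactly when $\kappa$ is polylogarithmic, and time $n^{1-\Omega(1)}$ exactly when $\kappa\le n^{1-\Omega(1)}$. Section~\ref{sec:alg} gives the algorithms, Section~\ref{sec:hard} the lower bound, and Section~\ref{sec:app} the applications.

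\subsection{Signed partition trees for LMSR}\label{sec:alg}
A \emph{partition tree} on $Y\subseteq\X$ is a rooted tree whose leaves are the points of $Y$. Let $N(v)$ be the set of leaves below $v$. A range \emph{crosses} a set if it contains some but not all of its points, and it crosses $v$ if it crosses $N(v)$. The algorithm of~\cite{HWY} visits the root and every child of every crossed node. The largest number of nodes visited by one range is the \emph{visiting number}. We save time by treating most children of a crossed node together.

\begin{definition}
A \emph{cover} of $E$ in a partition tree $\T$ is a set $U$ of nodes with labels $\ell:U\to\{0,1\}$. The set $U$ must contain the root and be closed under taking parents. For every leaf $x$, the deepest node of $U$ on the path from the root to $x$ must have label $\one_E(x)$. The smallest size of a cover is denoted $\sv_\T(E)$.
\end{definition}

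The visited nodes, suitably labelled, form a cover, so $\sv_\T(E)$ is at most the visiting number. Merging a node with its only child does not increase $\sv_\T$. We may therefore assume that a tree on $Y$ has fewer than $2|Y|$ nodes.

\subsubsection{Lazy updates with subtraction}
\begin{lemma}\label{lem:lazy}
A partition tree $\T$ on $\X$ supports each LMSR operation on $E$ in time $O(\sv_\T(E))$, using linear space.
\end{lemma}
\begin{proof}
Each node $v$ stores a multiplier $\lambda(v)$, initially $1$, and a number $\sigma(v)$. At a leaf, $\sigma$ is the initial weight. Let $\Lambda(v)$ be the product of the multipliers on the path from the root to $v$, inclusive. We maintain
\[
W(x)=\Lambda(x)\sigma(x)\ \text{ at leaves},\qquad \sigma(v)=\sum_{u\text{ child of }v}\lambda(u)\sigma(u)\ \text{ at internal nodes}.
\]
It follows that $W(N(v))=\Lambda(v)\sigma(v)$ for all $v$.

Take a smallest cover $(U,\ell)$ of $E$. For $v\in U$, let $\epsilon(v)$ be $\ell(v)$ minus the label of the parent of $v$, with $\epsilon(\mathrm{root})=\ell(\mathrm{root})$. Telescoping along paths gives $\one_E=\sum_{v\in U}\epsilon(v)\one_{N(v)}$. Hence $W(E)=\sum_{v\in U}\epsilon(v)\Lambda(v)\sigma(v)$, which one top-down pass over $U$ evaluates. The root gives $W(\X)$. This answers price and cost operations.

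For $\buy(E,s)$, first record $\lambda(v)\sigma(v)$ for all $v\in U$. Then process $U$ bottom-up. At $v$, multiply $\lambda(v)$ by $e^{\epsilon(v)s/b}$, and add the difference between the new and recorded values of $\lambda(v)\sigma(v)$ to the parent's $\sigma$. A node outside $U$ has no descendant in $U$ and needs no change. Both invariants are restored.
\end{proof}

\subsubsection{Trees with small covers}
For $Y\subseteq\X$, a range $E$ and a list $\mathcal A$ of ranges, put
\[
\spl_Y(E\mid\mathcal A)=\sum_{Q\text{ class of }\mathcal A}\min\bigl(|Y\cap Q\cap E|,\ |(Y\cap Q)\setminus E|\bigr).
\]

\begin{lemma}[after~\cite{Hau}]\label{lem:split}
Let $E_1,\dots,E_m$ be independent samples from a distribution on $\F$. Let $Y\subseteq\X$ be a symmetric function of them, possibly depending on further independent randomness. Then $\Ex\,\spl_Y(E_m\mid E_1,\dots,E_{m-1})\le D\,\Ex|Y|/m$.
\end{lemma}
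\begin{proof}
Fix the samples and $Y$. Let $y(h)$ be the number of points of $Y$ with membership vector $h\in\{0,1\}^m$. Each set $H_k=\{h:y(h)\ge k\}$, $k\ge1$, has VC dimension at most $D$. Summing over unordered pairs $h\sim h'$ at Hamming distance one and applying (F2) to each $H_k$,
\[
\sum_{i=1}^m\spl_Y\bigl(E_i\mid(E_l)_{l\ne i}\bigr)=\sum_{h\sim h'}\min(y(h),y(h'))\le D\sum_{k\ge1}|H_k|=D|Y|.
\]
By symmetry, the $m$ terms on the left have the same expectation.
\end{proof}

\begin{lemma}\label{lem:tree}
For every distribution $\mu$ on $\F$ and every nonempty $Y\subseteq\X$, there is a partition tree $\T$ on $Y$ with
\[
\Ex_{E\sim\mu}\sv_\T(E)\le H(|Y|),\qquad\text{where}\quad H(k)=4D\sum_{j\ge0}\frac{\min(k,\pi^*(2^j))}{2^j}\le4D\Sigma .
\]
\end{lemma}
\begin{proof}
Draw $E,E_1,E_2,\dots$ independently from $\mu$, and let $J=\lceil\log|Y|\rceil$. For $0\le j\le J$, the nodes at level $j$ are the classes of $E_1,\dots,E_{2^j-1}$ within $Y$. Level $J+1$ consists of the singletons. The parent relation is containment.

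For a node $v$ crossed by $E$, let $i_v$ and $o_v$ count its children that lie inside $E$ and outside $E$, respectively. Put $v$ in the cover, with label $1$ if $i_v\ge o_v$ and $0$ otherwise. Also put in those uncrossed children that disagree with this label, with their correct labels. If the root is not crossed, it forms a cover by itself. Therefore
\[
\sv_\T(E)\le1+\sum_{v\text{ crossed}}\bigl(1+\min(i_v,o_v)\bigr).
\]

Fix an order on $Y$. For $j<J$, let $Y_j$ consist of the first point of each class of $E,E_1,\dots,E_{2^{j+1}-1}$ within $Y$. Put $Y_J=Y$. A crossed node $v$ at level $j$ contains at least $\max(1,i_v)$ points of $Y_j$ inside $E$, and at least $\max(1,o_v)$ outside $E$. So level $j$ contributes at most $2\spl_{Y_j}(E\mid E_1,\dots,E_{2^j-1})$ to the sum.

The set $Y_j$ is symmetric in the $2^j$ ranges $E,E_1,\dots,E_{2^j-1}$, so Lemma~\ref{lem:split} applies. Averaging over both the tree and $E$,
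\[
\Ex\sv_\T(E)\le1+2D\sum_{j<J}\frac{\min(|Y|,\pi^*(2^{j+1}))}{2^j}+2D\frac{|Y|}{2^J}\le H(|Y|).
\]
In the last step, the term $j=0$ of $H$ absorbs $1+2D$. Some tree is at least as good as the average.
\end{proof}

To pass from a distribution to all ranges, we use the standard reweighting argument~\cite{Wel,CW}.

\begin{lemma}\label{lem:mwu}
Suppose that functions $f_1,\dots,f_r:\F\to[0,M]$ are chosen in turn. Suppose also that at step $i$, for every distribution $\mu$, some available choice has $\Ex_\mu f_i\le h_i$. Then they can be chosen so that $\sum_if_i(E)\le M\ln|\F|+2\sum_ih_i$ for all $E\in\F$.
\end{lemma}
\begin{proof}
At step $i$, take $\mu(E)$ proportional to the weight $\exp(\sum_{l<i}f_l(E)/M)$. Since $e^u\le1+2u$ on $[0,1]$, the total weight grows by a factor of at most $e^{2h_i/M}$. It starts at $|\F|$ and bounds each individual weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
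Apply Lemma~\ref{lem:mwu} with $f_i=\sv_{\T_i}$, $M=2n$, $h_i=4D\Sigma$ and $r=1+\lceil2n\ln|\F|\rceil$, using Lemma~\ref{lem:tree} at each step. A uniformly random tree $\T$ among $\T_1,\dots,\T_r$ satisfies $\Ex\sv_\T(E)\le1+8D\Sigma$ for every $E$. Choose it during preprocessing and use Lemma~\ref{lem:lazy}. The quotes do not depend on the tree, so the bound also holds when traders react to them.
\end{proof}

Part (c) needs a single tree that is good for all ranges. We cut small groups out of the trees of Lemma~\ref{lem:tree}, reweighting after each group, and join the groups by a tree of constant depth. The proof is in Appendix~\ref{app:det}.

\subsection{Hardness results for LMSR}\label{sec:hard}
The quotes for $m$ trades, viewed as functions of the amounts traded, depend on the weights of all the classes of their ranges. We show that memory must supply about one number for each class. The first step removes the effect of branching.

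For a fixed sequence of ranges, call an input $z$ \emph{regular} if every circuit that is correct at $z$ is correct on a neighborhood of $z$.

\begin{lemma}\label{lem:regular}
The inputs that are not regular form a meager set. In particular, regular inputs are dense.
\end{lemma}
\begin{proof}
A circuit is defined on an open set. By continuity, the set $Z$ where it is correct is closed in that open set. Hence $Z\setminus\operatorname{int}Z$ is nowhere dense. There are countably many circuits, and Baire's theorem applies.
\end{proof}

From now on, all gradients are taken with respect to the initial state $w$.

\begin{lemma}\label{lem:block}
Let a circuit be correct on an open set $O$, and let $B$ be a set of consecutive trades. Let $W$ be the weight vector just before $B$, and let $P$ be the set of values created before $B$ and probed in $B$. Then at every point of $O$, and for every class $Q$ of the ranges of $B$,
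\[
W|_Q\in V:=\operatorname{span}\bigl(\{W\}\cup\{\nabla u:u\in P\}\bigr).
\]
\end{lemma}
\begin{proof}
Let $W'$ be the weight vector just after $B$. The answers in $B$ add up to the change in the potential $C$. The gradient of this change is $W'/W'(\X)-W/W(\X)$. Every answer in $B$ is computed by gates from $P$ and from the amounts traded in $B$, and those amounts have gradient zero. The chain rule gives $W'\in V$.

Now vary only the amounts $s_t$ with $t\in B$, staying in $O$. Neither $W$ nor $V$ changes. With $y_t=e^{s_t/b}$, we have
\[
W'=\sum_Q\Bigl(\prod_{t\in B:\,Q\subseteq E_t}y_t\Bigr)W|_Q\in V
\]
for all $y$ in an open set. Different classes have different monomials. A linear functional that vanishes on $V$ therefore produces the zero polynomial, so it vanishes on each $W|_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $m$ ranges with $N=\kappa m\ge2$ classes. Trade them cyclically for any number of passes, at a regular input. The circuit of any correct run is correct on an open set, so Lemma~\ref{lem:block} applies to each pass. The $N$ vectors $W|_Q$ are nonzero and have disjoint supports. Hence each pass makes at least $N-1\ge\kappa m/2$ probes, in $2m$ operations. This holds for every correct run, which covers randomized algorithms as well.
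\end{proof}

\begin{remark}
Suppose the indicator vectors of the ranges span $\R^\X$, as they do for boxes and halfspaces. Then the bound also holds for a market that opens in the uniform state. Indeed, $n$ opening trades on a basis produce a state that is an invertible linear function of their amounts. Apply Lemma~\ref{lem:regular} to all the amounts, and treat the opening trades as preprocessing in Lemma~\ref{lem:block}.
\end{remark}

\subsection{Applications and tightness}\label{sec:app}
Proofs not given here are in Appendices~\ref{app:grid} and~\ref{app:rest}.

\begin{corollary}
Fix $d>1$. If $\pi^*(m)=O(m^d)$ and some $O(n^{1/d})$ ranges have $\Omega(n)$ classes, then the optimal time is $\Theta(n^{1-1/d})$. For integer $d$, this applies to boxes and to halfspaces on a $d$-dimensional grid with equal sides.
\end{corollary}
\begin{proof}
The hypothesis gives $\kappa=\Omega(n^{1-1/d})$, so parts (a) and (c) of Theorem~\ref{thm:main} match. Boxes and halfspaces have $\pi^*(m)=O(m^d)$, and $dn^{1/d}$ axis-parallel halfspaces separate all points of the grid.
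\end{proof}

The scheme of~\cite{HWY} cannot reach this bound in general, however the tree is chosen.

\begin{proposition}\label{prop:plane}
The lines of a projective plane on $n$ points have $\pi^*(m)=O(m^2)$, but every partition tree for them has visiting number $\Omega(\sqrt n\log n)$.
\end{proposition}

When the VC dimension is bounded, Theorem~\ref{thm:main} places the optimal time between $\kappa$ and $\Sigma$. Both ends occur.

\begin{theorem}\label{thm:grid}
Fix $d\ge1$, and let $\X$ be a grid with sides $2\le n_1\le\dots\le n_d$. Put $R=n_1\cdots n_{d-1}$ and $q=n_{d-1}$, with $R=q=1$ if $d=1$. For both slices and boxes,
\[
\pi^*(m)=\Theta\Bigl(\prod_{a=1}^d\min(m,n_a)\Bigr),\qquad\kappa=\Theta(R),\qquad\Sigma=\Theta\bigl(R\log(2n_d/q)\bigr).
\]
The optimal time is $\Theta(\kappa)$ for slices and $\Theta(\Sigma)$ for boxes. The upper bounds are deterministic and worst-case, and the lower bounds hold in the sense of Theorem~\ref{thm:main}(a).
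\end{theorem}

For any $\alpha\in[0,1)$, we can choose $d$ and $n_1=\dots=n_{d-1}$ so that $\kappa=\Theta(n^\alpha)$ and $\Sigma=\Theta(\kappa\log n)$. So at every such exponent, the order of growth of $\pi^*$ determines the optimal time up to a factor $\Theta(\log n)$ and no better. The remaining factor $D$ is also necessary in linear space.

\begin{proposition}\label{prop:power}
For $\F=2^\X$ we have $\Sigma=\Theta(n/\log n)$ and $D=\lfloor\log n\rfloor$. Every linear-space LMSR market needs expected time $\Omega(n)=\Omega(D\Sigma)$ for some operation.
\end{proposition}

Finally, we revisit the two examples of unbounded VC dimension in~\cite{HWY}.

\begin{proposition}\label{prop:pair}
For arbitrary initial states, the optimal time is $\Theta((K-2)!)$ for pairing securities and $\Theta(2^K/K)$ for $1$-junta securities. Ordinary partition trees attain both bounds.
\end{proposition}

Both bounds are $o(n)$ with linear space, so \cite[Corollary 3.12]{HWY} does not hold as stated. The theorem of~\cite{CW} behind it concerns the hardest $n$-point subset of an infinite set system. A finite system whose VC dimension merely grows with $n$ need not be that hard.

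\section{Beyond LMSR}
\paragraph{Quadratic scoring rule.}
Lemma~\ref{lem:lazy} needs only that the weights lie in an abelian group, and that the updates form an abelian group acting on it by automorphisms. Take the weights $(1,w_x)$, and let a purchase of $s$ shares act by $(u,u')\mapsto(u,u'+su)$. A range query then returns $|E|$ and $\sum_{x\in E}w_x$. With the same sums over $\X$, these determine the price and cost under the quadratic rule \cite[Section 4.1]{HWY}. Hence Theorem~\ref{thm:main}(b) and (c) hold for that rule too.

\paragraph{Geometric mean market maker.}
This AMM holds positive reserves $w$ and keeps $\prod_xw_x^{\gamma_x}$ constant, where all $\gamma_x>0$. In a basket swap, a trader pays $s>0$ units of every asset in $E^+$ and receives $s'$ units of every asset in $E^-$. The AMM must compute $s'$.

\begin{proposition}
Let $E^+$ and $E^-$ be disjoint and nonempty. Whatever the space and preprocessing, an exact swap takes time $\Omega(|E^+|)$ in the worst case.
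\end{proposition}
\begin{proof}
The amount $s'$ is the smooth function of $(w,s)$ defined by
\[
\sum_{x\in E^+}\gamma_x\ln(1+s/w_x)+\sum_{x\in E^-}\gamma_x\ln(1-s'/w_x)=0 .
\]
Lemma~\ref{lem:regular} holds with the same proof. Take a regular input with distinct reserves, and a circuit that is correct there. For $x\in E^+$,
\[
\frac{\partial s'}{\partial w_x}=-\frac s\Delta\cdot\frac{\gamma_x}{w_x(w_x+s)},\qquad\text{where}\quad\Delta=\sum_{y\in E^-}\frac{\gamma_y}{w_y-s'}>0 .
\]
The functions $s\mapsto1/(w_x+s)$ are linearly independent on every interval. So as $s$ varies, the vectors $\nabla s'$ span at least $|E^+|$ dimensions. They all lie in the span of the gradients of the probed values, which does not depend on $s$.
\end{proof}

Thus even interval baskets require linear time, and no tree scheme can speed up exact swaps.

\section{Open problems and conclusion}
The parameter $\kappa$ determines the cost of an exact LMSR market up to logarithmic factors. We have not found a constant-factor formula for every set system, and Theorem~\ref{thm:grid} shows that it would need more than the order of growth of $\pi^*$. For bounded VC dimension, a natural candidate is the smallest expected cover size that a random partition tree can guarantee for every range.

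Without that restriction there is a barrier. Consider parity securities on $\{0,1\}^K$, for which $\kappa=\Theta(n/\log n)$. After $i$ trades, the total weight is a combination of $2^i$ Walsh--Hadamard coefficients of the old weights. Recomputing the transform every $K/2$ trades gives $O((n+f(n))/\log n)$ amortized arithmetic operations, where $f(n)$ is the circuit size of the transform. An arithmetic lower bound beyond $\kappa$ would therefore show that $f$ is superlinear, which is a long-standing open problem.

It also remains open whether Theorem~\ref{thm:main}(b) can be made deterministic without loss, and how fast prices can be approximated at logarithmic precision.

\appendix
\section{Proofs in Section~\ref{sec:lmsr}}
\subsection{Proof of Theorem~\ref{thm:main}(c)}\label{app:det}
The following lemma is classical~\cite{CW,Hau}. We prove it to record the dependence on $c$ and $D$.

\begin{lemma}\label{lem:path}
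Suppose that $d\ge1$ and $\pi^*(m)\le cm^d$ for all $m\ge1$. Then every $Y\subseteq\X$ has an ordering in which each range separates at most
\[
\chi=2\ln|\F|+16D\sum_{k=2}^{|Y|}(2c/k)^{1/d}
\]
consecutive pairs.
\end{lemma}
\begin{proof}
Let $Y'$ be a set of $k\ge2$ points and $\mu$ a distribution on $\F$. Let $\delta$ be the least probability with which $E\sim\mu$ separates a pair in $Y'$. Sample a list $\mathcal A$ of $m=\lfloor(k/2c)^{1/d}\rfloor$ ranges. It has at most $k/2$ classes. Since $\min(u,u')\ge uu'/(u+u')$, a class containing $t\ge1$ points of $Y'$ contributes at least $\binom t2\delta/t=(t-1)\delta/2$ to $\Ex_E\spl_{Y'}(E\mid\mathcal A)$. Lemma~\ref{lem:split} gives $\delta k/4\le Dk/(m+1)$, so $\delta\le4D(2c/k)^{1/d}$.

Starting from $Y$, repeatedly join such a pair by an edge and discard one endpoint. This builds a spanning tree. By Lemma~\ref{lem:mwu} with $M=1$, we can arrange that each range separates at most $\chi/2$ of its edges. Listing the points in depth-first order at most doubles this number.
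\end{proof}

Consider a tree of depth $h$ with at most $\beta$ children per node, whose nodes are segments of this ordering. A range crosses at most $\chi$ nodes per level, so the visiting number is at most $1+h\beta\chi$.

Every set system satisfies the lemma with $d=1$ and $c=\kappa$. By (F1) and~\eqref{eq:basic}, this gives $\chi=O(D\kappa\log n)$. A balanced binary tree proves the first statement of part (c).

Now let $c$ and $d>1$ be constants. Then $2^D\le cD^d$, so $D=O(1)$ and $\ln|\F|=O(\log n)$. Summing two geometric series gives $H(k)=O(k^{1-1/d})$ in Lemma~\ref{lem:tree}. Put $p=\lceil n^{(1-1/d)/2}\rceil\ge2$. For a set $G$ equipped with a partition tree, let $f_G(E)$ be the smallest cover size if $E$ crosses $G$, and $0$ otherwise.

\begin{claim}
Let $|Y|=k\ge p$ and let $\mu$ be a distribution on $\F$. Some $G\subseteq Y$ with $p\le|G|<2p$ has a partition tree with $\Ex_\mu f_G\le6pH(k)/k$.
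\end{claim}
\begin{proof}
Take the tree $\T$ of Lemma~\ref{lem:tree}. While at least $p$ points remain, choose a deepest node $v$ with at least $p$ remaining points below it. Each child of $v$ has fewer than $p$. So we can select subtrees of children that together hold between $p$ and $2p-1$ remaining points. Remove these subtrees and make them a piece, rooted at a copy of $v$. Discard nodes with no remaining point below them. This produces more than $k/(3p)$ pieces, whose sets of non-root nodes are disjoint.

Let $U$ be a smallest cover of $E$ in $\T$, and let $U_G$ consist of its non-root nodes in the piece on $G$. If $U_G$ is empty, then $E$ does not cross $G$. Otherwise $U_G$ and the root of the piece, carrying the label it has or inherits in $\T$, form a cover of size at most $2|U_G|$. Hence $\sum_Gf_G(E)\le2\sv_\T(E)$. Take expectations and choose the best piece.
\end{proof}

Use the claim to remove groups from $\X$ until fewer than $p$ points remain. Choose the groups by Lemma~\ref{lem:mwu} with $M=4p$, which bounds the number of nodes in a group's tree. Any leftover points form one more group, with a star as its tree. If $k_i$ points remain at step $i$, then the intervals $(k_i-p,k_i]$ are disjoint subsets of $[0,n]$. So for every range $E$,
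\[
\sum_Gf_G(E)\le p+4p\ln|\F|+O\Bigl(\sum_ip\,k_i^{-1/d}\Bigr)=O\Bigl(p\log n+\int_0^nu^{-1/d}\,du\Bigr)=O(n^{1-1/d}).
\]

Choose one representative from each of the at most $n/p+1$ groups. Order the representatives by Lemma~\ref{lem:path}, so that $\chi=O(\log n+(n/p)^{1-1/d})$. Over this ordering build a tree with $\beta=\lceil p^{1-1/d}\rceil$ children per node. Its depth $h$ is $O(1)$, and its visiting number is $O(\beta\chi)=O(n^{1-1/d})$. Replace each representative by the tree of its group.

To cover $E$, start from a cover in the tree of representatives. It is already correct on every uncrossed group. For each crossed group $G$, add the path to the root of $G$ with inherited labels, and then install the group's own cover. This adds at most $(h+1)f_G(E)$ nodes and changes no other group. The resulting cover has size $O(n^{1-1/d})$, and Lemma~\ref{lem:lazy} completes the proof.\qed

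\subsection{Proof of Theorem~\ref{thm:grid}}\label{app:grid}
\paragraph{Parameters.}
Any $m$ boxes divide coordinate $a$ into at most $\min(2m+1,n_a)$ intervals. Conversely, $\lfloor m/d\rfloor$ slices in each coordinate give $\prod_a\min(\lfloor m/d\rfloor+1,n_a)$ classes. Since slices are boxes, this proves the formula for $\pi^*$. Up to constants, $\pi^*(2^j)/2^j$ grows geometrically until $2^j$ reaches $q$, equals $R$ until $2^j$ reaches $n_d$, and then decays geometrically. This gives $\kappa$ and $\Sigma$.

\paragraph{Upper bounds.}
For slices, use the tree that branches on $x_1$, then on $x_2$, and so on. To cover $\{x_a=v\}$, take all nodes of depth less than $a$ with label $0$, and the nodes of depth $a$ having $x_a=v$ with label $1$. This uses at most $(d+1)R$ nodes, which matches Theorem~\ref{thm:main}(a).

For boxes, pad the sides to powers of two. At level $i\le\log n_d$, divide each coordinate $a$ into $\min(2^i,n_a)$ equal intervals and take their products as nodes. Each node has at most $2^d$ children. A box crosses a node only if one of its sides crosses the node's interval in some coordinate $a$ with $2^i<n_a$. So it crosses at most $2d\prod_{a<d}\min(2^i,n_a)$ nodes at level $i$. Summing over the levels gives visiting number $O(R\log(2n_d/q))$.

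\paragraph{The hard sequence for boxes.}
Let $L=\lfloor\log(n_d/q)\rfloor$. If $L\le2$, then Theorem~\ref{thm:main}(a) suffices, so assume $L\ge3$. Call $x_d\in\{0,\dots,n_d-1\}$ the \emph{column} of $x$. Fixing the other coordinates gives one of $R$ \emph{rows}. The \emph{cut at $c$} is the box $\{x:x_d\ge c\}$.

There are $2^L$ rounds, numbered from $0$. Round $t$ trades all slices in the first $d-1$ coordinates, and the cuts at $g2^L+\rev(t)$ for $0\le g<q$. Here $\rev$ reverses the $L$ bits of $t$. There are at most $dq2^L$ trades in total.

Call a dyadic interval of rounds a \emph{block}. The blocks form a binary tree. The cuts of a block of $2^j<2^L$ rounds form a residue class modulo $2^{L-j}$ in $[0,q2^L)$. The cuts of its sibling form the class shifted by $2^{L-j-1}$. Therefore:
\begin{equation}\label{eq:inter}
\text{strictly between any two cuts of a block lies a cut of its sibling.}
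\end{equation}

Take a regular input and a circuit that is correct on an open neighborhood $O$ of it. Let $B$ be a block of $2^j$ rounds that is a right child. Consider the ancestors of $B$, including $B$, that are right children, and let $A_1,\dots,A_h$ be their left siblings in order of increasing size. These blocks partition the rounds before $B$, from the latest to the earliest. Let $A_0=B$, and let $A_{h+1}$ denote the preprocessing. Let $r_i$ count the values created in $A_i$ and probed in $B$.

The next claim says that older values are worth geometrically less.

\begin{claim}\label{cl:kraft}
$\sum_{i=1}^{h+1}2^{1-i}r_i\ge R(q2^j-1)-1$.
\end{claim}
\begin{proof}
We define families $\I_0,\dots,\I_h$ of disjoint column intervals. Let $\I_0$ consist of the $q2^j-1$ intervals $[c,c')$ between consecutive cuts of $B$. Inductively, the endpoints of each $I\in\I_{i-1}$ are cuts from $A_0\cup\dots\cup A_{i-1}$, and these rounds lie in the sibling of $A_i$. By~\eqref{eq:inter}, the cuts of $A_i$ divide $I$ into at least two pieces. Let $\I_i$ consist of the first and last pieces of each $I$. Then $|\I_i|=2^i|\I_0|$.

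For $0\le i\le h$, let $W_i$ be the weight vector just before $A_i$, and define
\begin{align*}
S_i&=\operatorname{span}\{W_i|_{\rho\times I}:\rho\text{ a row},\ I\in\I_i\},\\
V_i&=\operatorname{span}\{\nabla u:u\text{ is created before }A_i\text{ and probed in }B\}.
\end{align*}
Both spaces depend only on $w$ and on the amounts traded before $A_i$. Let $\delta_i$ be the maximum over $O$ of $\dim\bigl((S_i+V_i)/V_i\bigr)$. For $I\in\I_0$, each set $\rho\times I$ is a class of the ranges of $B$. So Lemma~\ref{lem:block} gives $\delta_0\le1$. We show that
\begin{equation}\label{eq:rec}
\delta_i\le2(\delta_{i-1}+r_i)\qquad(1\le i\le h).
\end{equation}

Start at a point of $O$ that attains $\delta_i$, and vary only the amounts traded on the cuts of $A_i$. Then $W_i$ and $V_i$ stay fixed. The space $V_{i-1}$ is obtained by adding $r_i$ vectors to $V_i$. Hence $S_{i-1}$ always has dimension at most $k:=\delta_{i-1}+r_i$ modulo $V_i$.

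The cuts of $A_i$ divide the columns into segments $J$. The trades of $A_i$ multiply each weight by a positive factor depending on its row, and by a factor $\eta_J$ depending on its segment. The row factors do not affect the span, so $S_{i-1}$ is spanned by the vectors
\begin{equation}\label{eq:vec}
\sum_J\eta_J\,W_i|_{\rho\times(I\cap J)}\qquad(\rho\text{ a row},\ I\in\I_{i-1}).
\end{equation}
The ratios of consecutive factors $\eta_J$ vary independently, and a common rescaling does not change the span. So the vectors~\eqref{eq:vec} have rank at most $k$ modulo $V_i$ for all $\eta$ in an open set. This condition is the vanishing of minors that are polynomials in $\eta$. It therefore holds for every real $\eta$.

List, from left to right, the segments that contain a member of $\I_i$, and color them alternately red and blue. For $I\in\I_{i-1}$, the segments containing its first and last pieces are consecutive in this list, because any segment between them is a middle piece of $I$. So one of the two pieces is red and the other is blue.

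Set $\eta_J=1$ on red segments and $\eta_J=0$ on all others. The vectors~\eqref{eq:vec} become exactly the generators of $S_i$ that belong to red pieces. These generators thus have rank at most $k$ modulo $V_i$. The same holds for blue, which proves~\eqref{eq:rec}.

Finally, $\dim V_h\le r_{h+1}$. Iterating~\eqref{eq:rec} gives
\[
2^hR(q2^j-1)=\dim S_h\le\delta_h+r_{h+1}\le2^h+\sum_{i=1}^{h+1}2^{h+1-i}r_i .
\]
Divide by $2^h$.
\end{proof}

\paragraph{Summing over blocks.}
For each right child $B$ and each value counted by $r_i$, charge $2^{1-i}$ to one probe of that value in $B$. The blocks that charge a given probe are nested. If $B\subsetneq B'$ are right children, then the list $A_1,A_2,\dots$ of $B'$ arises from that of $B$ by deleting a nonempty prefix. So these blocks use different indices $i$, and the probe receives a total charge of at most $2$.

There are $2^{L-j-1}$ right children with $2^j$ rounds. For $j\ge2$, Claim~\ref{cl:kraft} shows that each distributes a charge of at least $Rq2^{j-1}$. The number of probes is therefore at least
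\[
\frac12\sum_{j=2}^{L-1}2^{L-j-1}Rq2^{j-1}=(L-2)Rq2^{L-3}.
\]
This is at least $R(L-2)/(8d)$ per trade, as required.\qed

\subsection{Remaining proofs in Section~\ref{sec:app}}\label{app:rest}
\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let the plane have order $q\ge4$, so that it has $n=q^2+q+1$ points and $n$ lines. Two lines share one point, so $\pi^*(m)\le1+m+\binom m2$.

Given a set $A$ of at least two points, select $t=\min(|A|,\lceil q/2\rceil)$ of them. At least $t(q+2-t)\ge\frac q4\min(|A|,q)$ lines contain exactly one selected point, and all these lines cross $A$. Write $\deg v$ for the number of children of $v$. The average line therefore visits at least
\[
\frac q{4n}\sum_v\deg v\cdot\min(|N(v)|,q)
\]
nodes.

Consider the maximal nodes with at most $q$ leaves, and let their sizes be $t_i$, so that $\sum_it_i=n$. Each contributes $q$ to the sum through its parent. A tree with $t$ leaves satisfies $\sum_v\deg v\cdot|N(v)|\ge t\log t$. This follows by induction, since a root with $r$ children gives at least $rt+t\log(t/r)$ by convexity. So the sum is at least $\sum_it_i(\log t_i+q/t_i)$. Each bracket is at least $\frac12\log q$, as one sees by comparing $t_i$ with $\sqrt q$. Hence some line visits at least $\frac q8\log q$ nodes.
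\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:power}]
The parameters follow from $\pi^*(m)=\min(2^m,n)$. Suppose the algorithm keeps at most $cn$ real values after preprocessing, where $c\ge1$. By Lemma~\ref{lem:regular}, choose $(w,s)$ regular for all $2^n$ single trades at once.

Fix the coins. The preprocessing does not depend on the coming range, so the gradients of the stored values are now fixed vectors. Suppose the trade on $E$ is answered correctly with at most $t$ probes. By Lemma~\ref{lem:block}, $W|_E$ lies in the span of $W$ and at most $t$ of these gradients. The vectors of such a span are determined by at most $t+1$ of their coordinates, so it contains at most $2^{t+1}$ vectors of the form $W|_E$.

Thus at most $2^{t+1}\sum_{i\le t}\binom{cn}i$ ranges are answered correctly with at most $t$ probes. For $t=\lfloor\epsilon n\rfloor$ and small $\epsilon=\epsilon(c)>0$, this is $o(2^n)$. Averaging over the coins and a uniformly random $E$ gives expected time $\Omega(n)$ for some $E$.
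\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
The $\binom K2$ comparisons separate all rankings, and the $K$ coordinates separate all bit strings. So $\kappa\ge2(K-2)!$ and $\kappa\ge2^K/K$, respectively. Theorem~\ref{thm:main}(a) gives the lower bounds.

For pairings, use the tree that branches on the first-ranked candidate, then on the second, and so on. There are $K!/k!$ nodes with $k$ candidates still unplaced, and each has $k$ children. A comparison of $i$ and $j$ crosses such a node exactly when both are unplaced. This holds for $(K-2)!/(k-2)!$ of the nodes. The visiting number is therefore
\[
1+\sum_{k=2}^K\frac{k\,(K-2)!}{(k-2)!}\le1+3e\,(K-2)! .
\]

For $1$-juntas, let $k=\lceil K/2\rceil$. Branch on the first $K-k$ bits in a fixed order. In each of the $2^{K-k}$ resulting subtrees, branch on the other $k$ bits in one of their $k$ cyclic orders, using these orders as evenly as possible. A range visits at most $2^{K-k+1}$ nodes in the top part. If its bit is among the first $K-k$, it visits nothing more. Otherwise it visits at most $2^{l+1}$ nodes in a subtree that reads its bit in position $l$. Each position occurs in at most $\lceil2^{K-k}/k\rceil$ subtrees. The visiting number is at most
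\[
2^{K-k+1}+\lceil2^{K-k}/k\rceil\,2^{k+2}=O(2^K/K).\qedhere
\]
\end{proof}

\end{document}
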